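\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Content bound and the Plateau-Douglas problem]{A content bound for compact submanifolds and the Plateau-Douglas problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the $s$-dimensional Hausdorff content of a compact $m$-dimensional submanifold of Euclidean space by the content of its boundary and the integral of $|H|^{m-s}$, for all integers $1\leq s\leq m-1$ and in every codimension.
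For $s=1$ this is a diameter bound that involves neither the volume, the curvature, nor the multiplicity of the boundary.
In the minimal case the bound extends to all compact sets obeying the maximum principle.
In particular, a compact set of zero $(m-1)$-dimensional measure spans no $m$-dimensional minimal variety.
We deduce zeroth order nonexistence criteria in the Plateau-Douglas problem and answer a question of Miura in quantitative form.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Throughout, $M^m\hookrightarrow\R^n$ is a smooth compact immersed submanifold, possibly with boundary, $H$ is its mean curvature vector (the average of the second fundamental form), and $d(\cdot)$ is the extrinsic diameter.
For connected surfaces, Miura \cite{Miura2022} proved an estimate of the form
\begin{equation}\label{eq:Miura}
  d(M)\leq C\Big(\int_M|H|+\ell(\partial M)\Big),
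\end{equation}
where $\ell$ is the length.
It shows that a short contour of large diameter spans no connected minimal surface.
However, the estimate is of first order in the boundary, and it is lost as soon as the contour oscillates, even on an arbitrarily small scale.
The classical obstructions based on the maximum principle do not have this defect, but they need the contour to split into two distant groups.
Miura's paper ends by asking for a ``zeroth order'' criterion which has the advantages of both.

We show that there is an inequality of this kind in every dimension and codimension.
The appropriate notion of size is the Hausdorff content
\[
  \HH^s_\infty(E):=\inf\Big\{\sum_j d(E_j)^s : E\subset\bigcup_{j=1}^\infty E_j\Big\}.
\]
It has the same null sets as the Hausdorff measure $\HH^s$, but it is at most $d(E)^s$, however complicated $E$ is.
The content of an immersed manifold means that of its image.
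The letter $C$ denotes positive constants depending only on $n$.

\begin{theorem}\label{thm:main}
Let $1\leq s<m\leq n$ be integers and let $M^m\hookrightarrow\R^n$ be compact. Then
\begin{equation}\label{eq:main}
  \HH^s_\infty(M)\leq C\Big(\int_M|H|^{m-s}+\HH^s_\infty(\partial M)\Big).
\end{equation}
In particular, if $M$ is connected, then
\begin{equation}\label{eq:diameter}
  d(M)\leq C\Big(\int_M|H|^{m-1}+\HH^1_\infty(\partial M)\Big).
\end{equation}
\end{theorem}

The second assertion follows from the first because $\HH^1_\infty=d$ on connected sets.
The range of $s$ is optimal, as the boundary of a flat $m$-disk has zero content for $s>m-1$.
Neither the volume nor the intrinsic diameter of $M$ can appear on the left, as one sees from a thin flat strip winding many times around a circle.

In the minimal case no regularity is needed.
Let $X\subset Y\subset\R^n$ be compact.
We say that $Y$ is \emph{$m$-minimal off $X$} if, whenever the restriction to $Y$ of a $C^2$ function $\phi$ has a local maximum at $y\in Y\setminus X$, the sum of the $m$ smallest eigenvalues of $D^2\phi(y)$ is nonpositive.
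In other words, $Y\setminus X$ is an $(m,0)$ set in the sense of White \cite{White2016b}.
This holds for branched minimal immersions with boundary in $X$, and for the union of $X$ with the support of a boundedly supported stationary $m$-varifold in $\R^n\setminus X$, whose mass may be infinite near $X$.

\begin{theorem}\label{thm:weak}
Let $1\leq s<m\leq n$ be integers. If $Y$ is $m$-minimal off $X$, then
\[
  \HH^s_\infty(Y)\leq C\,\HH^s_\infty(X).
\]
\end{theorem}

This yields an isoperimetric inequality and a radius bound that do not see multiplicity.

\begin{corollary}\label{cor:radius}
Let $2\leq m\leq n$. If $Y$ is $m$-minimal off $X$, then
\[
  \HH^m_\infty(Y)\leq C\,\HH^{m-1}_\infty(X)^{\frac{m}{m-1}},\qquad
  \sup_{y\in Y}\dist(y,X)\leq C\,\HH^{m-1}_\infty(X)^{\frac{1}{m-1}}.
\]
In particular, $Y=X$ whenever $\HH^{m-1}(X)=0$.
\end{corollary}

Let us compare these statements with earlier work.

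For closed submanifolds, Topping \cite{Topping2008} bounded the diameter by $\int_M|H|^{m-1}$.
Menne and Scharrer \cite{Menne2017} allowed a boundary at the cost of the term $\int_{\partial M}|H_{\partial M}|^{m-2}$.
That term dominates $\HH^1_\infty(\partial M)$ up to a constant, by Topping's theorem applied to each boundary component, but it can be arbitrarily larger.
Thus \eqref{eq:diameter} strengthens the extrinsic form of their estimate, as well as \eqref{eq:Miura}.
For surfaces in $\R^3$, the optimal coefficients in \eqref{eq:Miura} were recently found by Topping \cite{Topping2026} in the embedded case and by Miura \cite{Miura2026} in the immersed case.
The boundary term in these results is still the length.
Our constants are not optimal and depend on $n$; what we gain is the form of the boundary term.

If $\HH^{m-1}_\infty(\partial M)$ is replaced by the volume of $\partial M$, then the case $s=m-1$ of \eqref{eq:main} follows from the monotonicity formula and a covering argument, in the spirit of \cite{MichaelSimon}.
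Such arguments do not reach the content.
Indeed, the first variation carried by a ball of radius $r$ is of order $r^{m-1}$ times the number of sheets entering the ball, and there is no bound on this number.
Potential theory is insensitive to the number of sheets, since $-|x|^{2-m}$ (or $\log|x|$ for $m=2$) is subharmonic on minimal submanifolds, but it only handles sets $X$ of dimension up to $m-2$; cf.\ \cite{HL1975,HL2014}.
For complex varieties the missing dimension is recovered by means of holomorphic projections \cite{Shiffman,Alexander}.
Corollary \ref{cor:radius} recovers it for arbitrary minimal varieties.

Finally, Bombieri and Simon \cite{BS} bounded the distance of a minimal filling from its boundary in terms of the boundary volume.
Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR} proved, even in Banach spaces, that a compact set has \emph{some} filling whose content and radius are controlled by the content of the set.
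Corollary \ref{cor:radius} says that in Euclidean space \emph{every} minimal filling has this property, including the unstable ones.
To the best of our knowledge, the three statements above are new.

As in \cite{Miura2022,Topping2026}, the proof encloses $M$ by a closed hypersurface with controlled curvature energy.
Our hypersurface lies in $\R^{n+1}$, encloses the cone over $M$, and solves a prescribed curvature equation of Caffarelli, Nirenberg and Spruck \cite{CNS4}.
The use of such equations for geometric inequalities goes back at least to Trudinger \cite{Trudinger}.

Section \ref{sec:enclosing} contains the proofs.
Section \ref{sec:PD} treats the Plateau-Douglas problem.
Appendix \ref{sec:appendix} records an explicit constant for embedded minimal surfaces in $\R^3$.

\section{Bounding content for submanifolds with boundary}\label{sec:enclosing}

Fix $1\leq s\leq n-1$ and put
\[
  k:=n-s.
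\]
Let $\sigma_j$ be the $j$-th elementary symmetric function, with $\sigma_0=1$, and let $\K_j$ be the cone where $\sigma_1,\dots,\sigma_j>0$.
We use three standard facts; see \cite{CNS3,LinTrudinger}.
\begin{itemize}
\item[(a)] If $\kappa\in\K_j$ and $\kappa'\geq\kappa$ entrywise, then $\kappa'\in\K_j$ and $\sigma_j(\kappa')\geq\sigma_j(\kappa)$.
\item[(b)] Deleting one entry from a vector in $\K_j$ gives a vector in $\K_{j-1}$.
\item[(c)] If $\mu\in\K_j\subset\R^m$, then $\sigma_j(\mu)\leq\binom mj(\sigma_1(\mu)/m)^j$.
\end{itemize}
By a \emph{star-shaped domain} we mean a set $\Omega=\{t\omega:\omega\in\Sp^n,\ 0\leq t\leq\rho(\omega)\}\subset\R^{n+1}$ with $\rho$ smooth and positive.
Let $\nu$ be its outward unit normal, and let $\kappa_1\geq\dots\geq\kappa_n$ be the principal curvatures of $\partial\Omega$, positive for spheres.
We call $\Omega$ \emph{$k$-convex} if $\kappa\in\K_k$ everywhere on $\partial\Omega$.
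In this case (b) shows that the $s+1$ smallest curvatures have positive sum:
\begin{equation}\label{eq:sum}
  \kappa_k+\dots+\kappa_n>0.
\end{equation}
Both theorems rest on the following construction.

\begin{proposition}[Construction of enclosing domains]\label{prop:enclosing}
Let $D_i\subset\{1/2\leq|z|\leq2\}\subset\R^{n+1}$ be finitely many closed balls of radii $r_i$, let $a_i\geq0$, and let $\varepsilon>0$.
Then there is a $k$-convex star-shaped domain $\Omega\subset\R^{n+1}$ such that
\begin{gather}
  \sigma_k(\kappa(z))>a_it^{-k}\quad\text{whenever }z\in\partial\Omega\cap tD_i\text{ and }0<t\leq1,\label{eq:curved}\\
  \HH^{s+1}_\infty(\inte\Omega)\leq C\sum_ia_ir_i^n+\varepsilon.\label{eq:small}
\end{gather}
\end{proposition}

Before proving it, we derive the results of the introduction.
We say that a set \emph{touches} $\partial\Omega$ if it is contained in $\Omega$ and meets $\partial\Omega$.
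For a compact set $E$, if no dilate $tE$ with $0<t\leq1$ touches $\partial\Omega$, then all these dilates lie in $\inte\Omega$, because the small ones do.
We also need the slicing inequality
\begin{equation}\label{eq:slicing}
  \int^*\HH^s_\infty(E\cap\{g=t\})\,dt\leq\HH^{s+1}_\infty(E)
\end{equation}
for $1$-Lipschitz functions $g$.
It holds because each set $E_j$ of a cover of $E$ meets $\{g=t\}$ only for $t$ in an interval of length at most $d(E_j)$.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By scaling we may assume that $Y\subset B_{1/16}(0)$.
Given $\varepsilon>0$, cover $X$ by finitely many open balls $B_{r_i}(x_i)$ with $x_i\in X$, $r_i\leq1/4$ and $\sum_ir_i^s\leq\HH^s_\infty(X)+\varepsilon$.
Write $\hat x:=(x,1)\in\R^{n+1}$ for $x\in\R^n$, and use the same notation for sets.
Let $\Omega$ be given by Proposition \ref{prop:enclosing} for
\begin{equation}\label{eq:data}
  D_i:=\overline{B}_{r_i}(\hat x_i)\subset\R^{n+1},\qquad a_i:=\binom nkr_i^{-k}.
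\end{equation}

Suppose that $tD_i$ touches $\partial\Omega$ at $z$ for some $t\in(0,1]$.
Then all $\kappa_j(z)$ are at most $1/(tr_i)$, so (a) gives $\sigma_k(\kappa(z))\leq a_it^{-k}$, contrary to \eqref{eq:curved}.
Hence
\begin{equation}\label{eq:balls}
  tD_i\subset\inte\Omega\qquad(0<t\leq1).
\end{equation}

Next suppose that $t\hat Y$ touches $\partial\Omega$ at $z=t\hat y$ for some $t\in(0,1]$.
By \eqref{eq:balls}, $y\notin X$.
Let $u$ be the signed distance to $\partial\Omega$, positive outside, and take $\Lambda>\kappa_1(z)$.
The Hessian of $e^{\Lambda u}$ at $z$ has eigenvalues $\Lambda^2,\Lambda\kappa_1,\dots,\Lambda\kappa_n$.
By \eqref{eq:sum}, its trace on every $(s+1)$-plane is positive.
The function $\phi(x):=e^{\Lambda u(t\hat x)}$ therefore has the same property at $y$, and since $m\geq s+1$, the sum of the $m$ smallest eigenvalues of $D^2\phi(y)$ is positive.
But $\phi|_Y$ has a maximum at $y$, a contradiction.

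Thus $t\hat Y\subset\inte\Omega$ for $0<t\leq1$.
Apply \eqref{eq:slicing} to $\inte\Omega$, with $g$ the last coordinate and $t\in[1/2,1]$.
Together with \eqref{eq:small} and $n-k=s$, this gives
\begin{equation}\label{eq:conclusion}
  2^{-s-1}\HH^s_\infty(Y)\leq\HH^{s+1}_\infty(\inte\Omega)\leq C\sum_ir_i^s+\varepsilon.
\end{equation}
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ and $X$ be the images of $M$ and $\partial M$.
Scale as above and choose the same data \eqref{eq:data}.
We add a second family of balls, which accounts for the mean curvature.

For small $\delta>0$ consider the tube $\{\hat y+\delta v\}$ in $\R^{n+1}$, where $y$ ranges over the interior of $M$ and $v$ over the unit normals of $\hat M$ at $\hat y$.
This is an immersed hypersurface with unit normal $v$.
Its principal curvatures $\kappa'$ consist of $n-m$ entries $1/\delta$ and of a vector $\mu\in\R^m$, which differs by $O(\delta)$ from the vector of principal curvatures of $\hat M$ with respect to $v$.
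Here $O(\delta)$ is uniform but may depend on $M$.
Since $k-(n-m)=m-s$, we have
\[
  \sigma_k(\kappa')=\delta^{m-n}\big(\sigma_{m-s}(\mu)+O(\delta)\big),\qquad \sigma_1(\mu)\leq m|H(y)|+O(\delta).
\]
If $\kappa'\in\K_k$, then $\mu\in\K_{m-s}$ by (b).
Hence (c) gives a constant $c_M$, independent of $\delta$, such that
\begin{equation}\label{eq:tube}
  \sigma_k(\kappa')\leq\delta^{m-n}\Big(\tbinom ms|H(y)|^{m-s}+c_M\delta\Big)\qquad\text{whenever }\kappa'\in\K_k.
\end{equation}
Take a maximal $\delta$-separated set $\{y_j\}$ for the intrinsic distance of $M$.
Let $a_j'$ be the maximum of the right-hand side of \eqref{eq:tube} on the closed intrinsic $\delta$-ball about $y_j$, and let $D_j':=\overline B_{2\delta}(\hat y_j)$.
For small $\delta$, the intrinsic balls of radius $\delta/2$ about the $y_j$ are disjoint and have volume at least $\delta^m/C$.
By the uniform continuity of $|H|$, we may therefore fix $\delta$ so small that
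\begin{equation}\label{eq:second}
  \sum_ja_j'(2\delta)^n\leq C\int_M|H|^{m-s}+\varepsilon.
\end{equation}
We also require the closed $\delta$-neighborhood of $\hat X$ to lie in $\bigcup_iD_i$.

Apply Proposition \ref{prop:enclosing} to the two families together.
Then \eqref{eq:balls} holds as before.
Let $E$ be the closed $\delta$-neighborhood of $\hat Y$ in $\R^{n+1}$, and suppose that $tE$ touches $\partial\Omega$ at $z$ for some $t\in(0,1]$.
The point $z/t$ lies on $\partial E$.
Choose $y\in M$ such that $\hat y$ is nearest to it.
By \eqref{eq:balls}, $y\notin\partial M$, so $z/t=\hat y+\delta v$ lies on the tube.
Moreover $v=\nu(z)$, because the ball $t\overline B_\delta(\hat y)$ touches $\partial\Omega$ at $z$.
The tube dilated by $t$ is contained in $\Omega$, so comparison of second fundamental forms gives $\kappa(z)\leq\kappa'/t$, both vectors being ordered.
By (a), $\kappa'\in\K_k$.
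If $y$ is within intrinsic distance $\delta$ of $y_j$, then $z\in tD_j'$, while (a) and \eqref{eq:tube} give $\sigma_k(\kappa(z))\leq a_j't^{-k}$.
This contradicts \eqref{eq:curved}.

Hence $t\hat Y\subset\inte\Omega$ for $0<t\leq1$.
We conclude as in \eqref{eq:conclusion}, now including the term \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:radius}]
Put $p:=m/(m-1)$.
Every set satisfies $\HH^m_\infty\leq(\HH^{m-1}_\infty)^p$, so the first inequality follows from Theorem \ref{thm:weak}.

For the second, by scaling it suffices to show that $\HH^{m-1}_\infty(X)\geq1/C$ if $0\in Y$ and $\overline B_1\cap X=\emptyset$.
For $r\leq1$, the set $Y_r:=Y\cap\overline B_r$ is $m$-minimal off $Y\cap\partial B_r$.
Let $R_j:=2^{-1}+2^{-j-1}$ and $\alpha_j:=\HH^{m-1}_\infty(Y_{R_j})$.
By \eqref{eq:slicing} there is $r\in(R_{j+1},R_j)$ with $\HH^{m-1}_\infty(Y\cap\partial B_r)\leq2^{j+3}\alpha_j^p$.
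Theorem \ref{thm:weak} then gives
\[
  \alpha_{j+1}\leq C2^j\alpha_j^p,\qquad \alpha_0\leq C\,\HH^{m-1}_\infty(X).
\]
Since $p>1$, if $\HH^{m-1}_\infty(X)$ is below a threshold depending only on $n$, then $\alpha_j\to0$ and hence $\HH^{m-1}_\infty(Y_{1/2})=0$.

We show that this is impossible.
If $\HH^{s+1}_\infty(Y_r)=0$ for an integer $1\leq s\leq m-2$, then \eqref{eq:slicing} and Theorem \ref{thm:weak} give $\HH^s_\infty(Y_{r'})=0$ for almost every $r'<r$.
Descending in $s$, we find $r>0$ with $\HH^1_\infty(Y_r)=0$.
Then some sphere $\partial B_{r'}$ with $0<r'<r$ misses $Y$.
Thus $|x|^2$ has a local maximum on $Y$ at a point of $B_{r'}$, which contradicts $m$-minimality.
\end{proof}

It remains to prove Proposition \ref{prop:enclosing}.
We shall prescribe $\sigma_k$ to be large only in the directions of the balls $D_i$.
Minkowski's formula then bounds $\int_{\partial\Omega}\sigma_{k-1}$ by the total prescribed curvature, without any estimate on the solution.
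To pass from this integral to the content we need the next lemma.
For $k=1$ it is Gustin's boxing inequality \cite{Gustin}.
Its proof counts components of slices, as in the theory of Vitushkin variations \cite{YC}.

\begin{lemma}[Boxing inequality]\label{lem:boxing}
Every $k$-convex star-shaped domain $\Omega\subset\R^{n+1}$ satisfies
\[
  \HH^{s+1}_\infty(\inte\Omega)\leq C\int_{\partial\Omega}\sigma_{k-1}(\kappa).
\]
\end{lemma}

\begin{proof}
Put $q:=s+1$, so that $n+1=q+k$.

{\em Step 1: Minors.}
Let $A$ be the second fundamental form of $\partial\Omega$.
We claim that, for every $(k-1)$-dimensional subspace $L$ of a tangent space,
\begin{equation}\label{eq:minor}
  \big|\det(A|_L)\big|\leq C\sigma_{k-1}(\kappa).
\end{equation}
By \eqref{eq:sum}, we have $\kappa_k>0$ and $|\kappa_i|\leq n\kappa_k$ for $i\geq k$.
Hence for $i\leq k-1$ the $i$-th largest singular value of $A$ is at most $n\kappa_i$, and so $|\det(A|_L)|\leq C\kappa_1\cdots\kappa_{k-1}$.
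On the other hand, for $k\geq2$, (b) gives
\[
  \sigma_{k-1}(\kappa)=\kappa_1\sigma_{k-2}(\kappa_2,\dots,\kappa_n)+\sigma_{k-1}(\kappa_2,\dots,\kappa_n)\geq\kappa_1\sigma_{k-2}(\kappa_2,\dots,\kappa_n).
\]
Iterating, we get $\sigma_{k-1}(\kappa)\geq\kappa_1\cdots\kappa_{k-1}$, and \eqref{eq:minor} follows.
For $k=1$ the determinant is $1$ by convention.

{\em Step 2: Total curvature of slices.}
For $I\subset\{1,\dots,n+1\}$ let $\pi_I$ be the corresponding coordinate projection.
Define a measure on $\partial\Omega$ by
\[
  d\mathfrak m:=\sigma_{k-1}(\kappa)\sum_{|I|=q}|\pi_{I^c}\nu|^{2-k}\,d\HH^n.
\]
Since $|I^c|=k$, the function $|\pi_{I^c}\omega|^{2-k}$ is integrable on $\Sp^n$.
Averaging over all orthonormal coordinate systems, we find one in which
\begin{equation}\label{eq:mass}
  \mathfrak m(\partial\Omega)\leq C\int_{\partial\Omega}\sigma_{k-1}(\kappa).
\end{equation}
We use these coordinates for the rest of the proof.

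Fix $I$ with $|I|=q$.
For almost every $y\in\R^q$, the $k$-plane $P_y:=\pi_I^{-1}(y)$ is transversal to $\partial\Omega$.
Then $\Sigma_y:=\partial\Omega\cap P_y$ is a smooth hypersurface of $P_y$, with Gauss-Kronecker curvature
\[
  K_y=|\pi_{I^c}\nu|^{1-k}\det(A|_{T\Sigma_y}).
\]
The Jacobian of $\pi_I|_{\partial\Omega}$ is $|\pi_{I^c}\nu|$.
By the coarea formula and \eqref{eq:minor}, every Borel set $Q$ satisfies
\begin{equation}\label{eq:coarea}
  \int_{\R^q}\int_{\Sigma_y\cap Q}|K_y|\,d\HH^{k-1}\,dy\leq C\,\mathfrak m(Q).
\end{equation}

{\em Step 3: Choice of a scale.}
Fix $z\in\inte\Omega$.
Let $Q_r:=z+[-r,r]^{n+1}$ and
\[
  S(r):=\max_{|I|=q}|\pi_I(\Omega\cap Q_r)|,\qquad \eta:=(2^{q+2}k)^{-q},
\]
where $|\cdot|$ is Lebesgue measure.
The ratio $S(r)/r^q$ equals $2^q$ for small $r$ and tends to zero as $r\to\infty$.
Hence there is $r>0$ with
\[
  S(r)\geq\eta r^q,\qquad S(2r)<\eta(2r)^q.
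\]
Choose $I$ such that $G:=\pi_I(\Omega\cap Q_r)$ has measure $S(r)$.
For $a\notin I$, let $F_a:=\pi_{I\cup\{a\}}(\Omega\cap Q_{2r})\subset\R^{q+1}$, and let $G_a$ be the set of $y\in G$ over which the fiber of $F_a$ has measure at least $r$.
The Loomis-Whitney inequality \cite{LW} states that $|F_a|^q$ is at most the product of the measures of the $q+1$ coordinate projections of $F_a$ to $\R^q$.
Each of these is at most $S(2r)$, and so
\[
  |G_a|\leq\frac{|F_a|}{r}\leq\frac{S(2r)^{1+1/q}}{r}\leq2^{q+1}\eta^{1+1/q}r^q=\frac{\eta r^q}{2k}.
\]
There are $k$ indices $a\notin I$.
Thus $G':=G\setminus\bigcup_aG_a$ has measure at least $\eta r^q/2$.

Let $y\in G'$ be such that $P_y$ is transversal to $\partial\Omega$, and take a component $W$ of $\Omega\cap P_y\cap Q_{2r}$ that meets $Q_r$.
If $W$ met $\partial Q_{2r}$, then some coordinate $a\notin I$ would cover an interval of length $r$ on $W$, and $y$ would belong to $G_a$.
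Therefore $W$ is a smooth compact domain in $P_y$ with $\partial W\subset\Sigma_y\cap Q_{2r}$.
The Gauss map of $\partial W$ is onto $\Sp^{k-1}$, so the inner integral in \eqref{eq:coarea} with $Q=Q_{2r}$ is at least $\HH^{k-1}(\Sp^{k-1})$.
Integrating over $G'$, we obtain
\begin{equation}\label{eq:density}
  r^q\leq C\,\mathfrak m(Q_{2r}).
\end{equation}

{\em Step 4: Covering.}
Every point of $\inte\Omega$ is the center of a cube satisfying \eqref{eq:density}.
These cubes have bounded size, since $\mathfrak m$ is finite.
By Vitali's lemma, there is a countable disjoint subfamily whose fivefold enlargements cover $\inte\Omega$.
Summing \eqref{eq:density} over this subfamily and using \eqref{eq:mass} proves the lemma.
\end{proof}

The enclosing domain is provided by the following existence theorem.

\begin{theorem}[Caffarelli-Nirenberg-Spruck \cite{CNS4}]\label{thm:CNS}
Let $1\leq k\leq n$ and $0<\rho_1<1<\rho_2$, and let $\psi$ be a smooth positive function on $\{\rho_1\leq|z|\leq\rho_2\}\subset\R^{n+1}$.
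Suppose that $\psi\geq\binom nk\rho_1^{-k}$ on $\{|z|=\rho_1\}$, that $\psi\leq\binom nk\rho_2^{-k}$ on $\{|z|=\rho_2\}$, and that $|z|^k\psi(z)$ is nonincreasing along rays from the origin.
Then there is a $k$-convex star-shaped domain $\Omega$ with $\partial\Omega\subset\{\rho_1\leq|z|\leq\rho_2\}$ and $\sigma_k(\kappa)=\psi$ on $\partial\Omega$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:enclosing}]
{\em Step 1: Construction.}
The radial projection of $D_i$ to $\Sp^n$ is a cap of radius at most $Cr_i$.
Hence there is a smooth function $f\geq0$ on $\Sp^n$ such that $f\geq2^ka_i$ on the $i$-th cap for every $i$, and
\[
  \int_{\Sp^n}f\leq C\sum_ia_ir_i^n.
\]
Let $\zeta:[0,3]\to[0,1]$ be smooth and nonincreasing, with $\zeta=1$ on $[0,2]$ and $\zeta(3)=0$.
For $\tau\in(0,1)$ set
\[
  \psi(z):=\frac1{|z|^k}\left(\zeta(|z|)f\Big(\frac z{|z|}\Big)+\binom nk\frac\tau{|z|}\right),\qquad\tau\leq|z|\leq3.
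\]
The hypotheses of Theorem \ref{thm:CNS} hold with $\rho_1=\tau$ and $\rho_2=3$.
Let $\Omega$ be the resulting domain and $\rho$ its radial function.
If $z\in\partial\Omega\cap tD_i$ with $0<t\leq1$, then $|z|\leq2t\leq2$, and so $\psi(z)>(2t)^{-k}2^ka_i$.
This is \eqref{eq:curved}.

{\em Step 2: Size of the domain.}
Minkowski's formula \cite{Hsiung} reads
\[
  (s+1)\int_{\partial\Omega}\sigma_{k-1}(\kappa)=k\int_{\partial\Omega}\sigma_k(\kappa)\,z\cdot\nu.
\]
In polar coordinates $(z\cdot\nu)\,d\HH^n=\rho^{n+1}d\omega$.
Since $n+1-k=s+1$ and $\rho\leq3$, the integral on the right equals
\[
  \int_{\Sp^n}\Big(\rho^{s+1}\zeta(\rho)f+\tbinom nk\tau\rho^s\Big)d\omega\leq C\sum_ia_ir_i^n+C\tau.
\]
Lemma \ref{lem:boxing} now gives \eqref{eq:small} if $\tau$ is chosen small enough.
\end{proof}

\begin{remark}
The extra dimension is what makes the estimate scale invariant.
A star-shaped domain containing $X$ also contains the cone over $X$, so the same construction inside $\R^n$ would only bound $\HH^{s+1}_\infty(Y)$ by a multiple of $d(Y)\HH^s_\infty(X)$.
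In $\R^{n+1}$ the domain contains the cone over $Y$, whose $(s+1)$-dimensional content also carries the factor $d(Y)$, and the two factors cancel.
\end{remark}

\section{Nonexistence theorems in the Plateau-Douglas problem}\label{sec:PD}

Let $\Gamma\subset\R^n$ be a closed submanifold of dimension $m-1\geq1$, with any finite number of components.
We ask whether $\Gamma$ bounds a connected compact minimal $m$-dimensional submanifold.
For $m=2$ this is the Plateau-Douglas problem, and branch points are allowed.

\begin{corollary}\label{cor:nonexistence}
There is no connected compact minimal submanifold with boundary $\Gamma$ if
\begin{equation}\label{eq:new1}
  d(\Gamma)>C\,\HH^1_\infty(\Gamma),
\end{equation}
or if $\Gamma$ is the union of two nonempty closed sets $\Gamma_1$ and $\Gamma_2$ with
\begin{equation}\label{eq:new2}
  \dist(\Gamma_1,\Gamma_2)^{m-1}>C\,\HH^{m-1}_\infty(\Gamma).
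\end{equation}
\end{corollary}

\begin{proof}
A connected solution $M$ satisfies $d(\Gamma)\leq d(M)=\HH^1_\infty(M)$, so \eqref{eq:new1} contradicts Theorem \ref{thm:weak}.
It also contains a point at distance $\dist(\Gamma_1,\Gamma_2)/2$ from $\Gamma_1$, and hence at least that far from $\Gamma_2$.
So \eqref{eq:new2} contradicts Corollary \ref{cor:radius}.
\end{proof}

Let us compare this with the known criteria for $m=2$ and $n=3$.
Those of Hildebrandt \cite{Hildebrandt} and Osserman-Schiffer \cite{OS} require $\Gamma$ to be separated by the two halves of a fixed double cone.
White's criterion \cite[Corollary 9]{White2016} requires $\pi\dist(\Gamma_1,\Gamma_2)>\ell(\Gamma)$.
The sharp form \cite{Topping2026,Miura2026} of Miura's criterion requires $2d(\Gamma)\geq\ell(\Gamma)$.
Since $\HH^1_\infty(\Gamma)\leq\ell(\Gamma)/2$, condition \eqref{eq:new1} contains the last two up to the constant.
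Like the cone condition, it also applies to any contour lying in two balls that are small compared with their distance.
In the next example none of the earlier criteria applies.

\begin{example}[Long curves near a net]
We modify an example of \cite{Miura2022}.
Take an $\varepsilon$-net of $\Sp^2$, which has about $\varepsilon^{-2}$ points, and fix $\alpha>0$.
In the spherical disk of radius $\varepsilon^{2+\alpha}$ about each point, draw a smooth Jordan curve of length at least one.
Let $\Gamma_\varepsilon$ be the union of these curves.
As $\varepsilon\to0$, we have $d(\Gamma_\varepsilon)\to2$ and $\HH^1_\infty(\Gamma_\varepsilon)\leq C\varepsilon^\alpha$, so \eqref{eq:new1} holds.
Both length criteria fail because $\ell(\Gamma_\varepsilon)\to\infty$.
The cone criterion fails because $\Gamma_\varepsilon$ becomes dense in the sphere; see \cite[Section 3]{Miura2022}.
\end{example}

In every dimension, the threshold for this phenomenon is $m-1$.

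\begin{example}[Contours collapsing to a null set]
Let $Z\subset\R^n$ be compact with $\HH^{m-1}(Z)=0$, for instance a Cantor set of dimension strictly between $m-2$ and $m-1$.
Suppose that $\Gamma^{(j)}\to Z$ in the Hausdorff distance, with no bound on volumes.
Every open cover of $Z$ eventually covers $\Gamma^{(j)}$, so $\HH^{m-1}_\infty(\Gamma^{(j)})\to0$.
By Corollary \ref{cor:radius}, all compact minimal submanifolds bounded by $\Gamma^{(j)}$ converge to $Z$.
If $Z$ is disconnected, then none of them is connected for large $j$.
This can fail when $\HH^{m-1}(Z)>0$, as two nearby coaxial $(m-1)$-spheres bound a piece of catenoid.
\end{example}

\begin{remark}
Let $f$ be a bounded minimal immersion of a noncompact manifold without boundary, of dimension $m\geq2$.
Let $X$ be its limit set, consisting of the limits of $f$ along divergent sequences.
The closure of the image of $f$ is $m$-minimal off $X$.
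Hence $\HH^{m-1}(X)>0$ by Theorem \ref{thm:weak}, whatever the topology and the volume of the manifold are.
\end{remark}

We now come to the question at the end of \cite[Section 3]{Miura2022}.
For a finite set $X\subset\R^3$, it asks for $\varepsilon>0$ such that no connected compact minimal surface has its boundary in the $\varepsilon$-neighborhood $U_\varepsilon(X)$ and meeting all components of $U_\varepsilon(X)$.
It also asks which quantities of $X$ determine $\varepsilon$.
The existence of some $\varepsilon$ can be seen from the subharmonic function $\sum_{p\in X}\log|x-p|$, but the resulting value is exponentially small in the number of points.
Theorem \ref{thm:weak} gives the correct order.

\begin{corollary}\label{cor:question}
Let $X\subset\R^n$ consist of $N\geq2$ points, and let $0<\varepsilon\leq d(X)/(CN)$.
If $M$ is a connected compact minimal submanifold of dimension at least two with $\partial M\subset U_\varepsilon(X)$, then $\partial M$ misses some component of $U_\varepsilon(X)$.
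\end{corollary}

\begin{proof}
Let $C_0$ be the constant in Theorem \ref{thm:weak}.
Then $d(M)\leq2C_0N\varepsilon$.
Each component of $U_\varepsilon(X)$ has diameter at most $2N\varepsilon$, so some two components are at distance at least $d(X)-4N\varepsilon$.
If $C>2C_0+4$, then $\partial M$ cannot meet both.
\end{proof}

The order $1/N$ cannot be improved.
For $N$ equally spaced points on a segment and $\varepsilon=d(X)/(N-1)$, the set $U_\varepsilon(X)$ is connected and contains a flat disk.

We end with a question that our method leaves open.
The constants in \cite{Topping2008,Menne2017} do not depend on the codimension, whereas ours depends on it at several steps.

{\em Does \eqref{eq:main} hold with a constant depending only on $m$?}

\appendix

\section{An explicit constant in three-space}\label{sec:appendix}

For embedded minimal surfaces in $\R^3$, a good constant can be extracted from the work of Topping \cite{Topping2026} and Spadaro \cite{Spadaro}.
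This route uses the mean-convex hull, and so it is tied to codimension one.
Let $w$ denote the mean width, so that $w\leq d\leq2w$ for compact sets in $\R^3$.

\begin{proposition}
Let $M\subset\R^3$ be a connected compact embedded minimal surface whose boundary is covered by finitely many compact convex sets $K_i$. Then
\[
  w(M)\leq\sum_iw(K_i).
\]
Consequently, $d(M)\leq2\HH^1_\infty(\partial M)$.
\end{proposition}

\begin{proof}
If two of the $K_i$ meet, we replace them by the convex hull of their union.
This does not increase the sum, since both support functions are nonnegative when the origin is a common point.
We may therefore assume that the $K_i$ are disjoint and, after an arbitrarily small enlargement, that they are smooth convex bodies.

Let $F$ be their union.
By Spadaro's theorem, in the form stated in \cite[Section 2]{Topping2026}, there is a compact domain $F^{mc}\supset F$ with $C^{1,1}$ boundary such that $\partial F^{mc}\setminus\partial F$ is minimal, and $F^{mc}$ contains every compact embedded minimal surface with boundary in $F$.
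Let $\Sigma$ be the outer boundary of the component of $F^{mc}$ containing $M$, and let $H$ now denote the scalar mean curvature, positive for spheres.
Topping's theorem \cite[Theorem 1.4]{Topping2026} states that $2\pi w(\Sigma)\leq\int_\Sigma H_+$ for every connected closed embedded $C^{1,1}$ surface $\Sigma$.
In our case $H$ vanishes on $\Sigma\setminus\partial F$, and it agrees with the mean curvature of $\partial F$ almost everywhere on $\Sigma\cap\partial F$.
Hence
\[
  2\pi w(M)\leq2\pi w(\Sigma)\leq\sum_i\int_{\partial K_i}H=2\pi\sum_iw(K_i).
\]
The last assertion follows by taking the $K_i$ to be the closed convex hulls of the sets in a finite, nearly optimal open cover of $\partial M$.
\end{proof}

\end{document}
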